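\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\newreptheorem{thm}{Theorem}
\newreptheorem{cor}{Corollary}

\newcommand{\KT}{\mathrm{KT}^{4}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\title{An Elementary Count of Harmonic Forms\\ on the Kodaira-Thurston Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Holt and Zhang proved that the almost complex Hodge number $h^{0,1}$ of the Kodaira-Thurston manifold can be arbitrarily large and that it depends on the metric, which settled a question of Kodaira and Spencer. We give short proofs of both theorems and of the lattice point formula behind them. The harmonic form equations are written in terms of one scalar operator and its adjoint. Dependence on the metric then follows from an integration by parts, and the lattice point formula from a commutator. No representation theory, asymptotic analysis or Hermite expansion is needed.

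The same argument shows that $h^{0,1}$ takes every positive integer value, and that it is unbounded over the almost K\"ahler metrics of a fixed almost complex structure.
\end{abstract}

\tableofcontents

\section{Introduction}

On a compact complex manifold, the Hodge theorem identifies the space of $\bar\partial$-harmonic $(p,q)$-forms with a Dolbeault cohomology group. Its dimension is therefore the same for all Hermitian metrics, and in the K\"ahler case it is at most the Betti number $b_{p+q}$. Holt and Zhang \cite{HZ} discovered that both facts fail without integrability. The purpose of this paper is to prove their results by elementary means.

Let $M$ be a compact almost Hermitian manifold. For a $(p,q)$-form $s$, let $\bar\partial s$ be the $(p,q+1)$-part of $\dd s$, and let $\bar\partial^*=-*\partial*$ be the formal adjoint of $\bar\partial$. Among smooth $(p,q)$-forms, put
$$\HH^{p,q}=\ker(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)=\ker\bar\partial\cap\ker\bar\partial^*,\qquad h^{p,q}=\dim\HH^{p,q}.$$
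The examples of \cite{HZ} form a continuous family $J_{a,b}$, with $a,b\in\RR$ and $b\neq0$, of non-integrable almost complex structures on the Kodaira-Thurston manifold $\KT$. Each has a standard almost K\"ahler metric; the definitions are in Section \ref{sec:KT}. Throughout, we write $d=b/8\pi$. The first result of Holt and Zhang is their Theorem 1.1.

\begin{repcor}{values}
Every positive integer not divisible by $8$ occurs as $h^{0,1}=h^{2,1}$ for some $J_{a,b}$ with its standard metric.
\end{repcor}

It comes from the following formula, their Theorem 4.1.

\begin{repthm}{rational}
Let $d=p/q$ be rational, in lowest terms with $q>0$. For the standard metric, $h^{0,1}$ is the number of $(l,m)\in\ZZ^2$ on the circle $(l-d)^2+m^2=d^2$. For $q=1,2,3,4,5$ this number is $4B,2B,B,B,B$ respectively. Here $B=\prod(\beta_\ell+1)$, the product is over primes $\ell\equiv1\pmod 4$, and $\beta_\ell$ is the exponent of $\ell$ in $p^2$.
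\end{repthm}

The second result concerns Problem 20 of Hirzebruch's list \cite{Hir}.

\begin{q}[Kodaira-Spencer]\label{KS}
Are the numbers $h^{p,q}$ determined by the almost complex structure alone?
\end{q}

The answer is negative by \cite[Theorem 5.1]{HZ}. We prove the stronger statement from the sequel \cite{HZ2}, in which both metrics are almost K\"ahler.

\begin{repthm}{KSKT}
The structure $J_{a,8\pi}$ on $\KT$ has two almost K\"ahler metrics with different values of $h^{0,1}$.
\end{repthm}

The difficulty in all three statements lies with forms that are not constant along the central circle of the Heisenberg manifold. In \cite{HZ,HZ2}, the Weil-Brezin transform turns these into Schwartz solutions of ODE systems, which are found by contour integration and a study of the Stokes phenomenon. The simplest treatment known to us, and the closest to ours, is that of Holt and Piovani \cite[Sections 5 and 6]{HP}. They keep the Weil-Brezin decomposition, expand in a twisted version of the Hermite eigenbasis of Deninger and Singhof \cite{DS}, and solve a recurrence for the coefficients. Tardini and Tomassini \cite{TT} gave another negative answer to Question \ref{KS}, but theirs concerns $h^{1,1}$.

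Like Holt and Piovani, we pass to the sum and difference of the two unknown functions. The operators $L$ and $L^*$ that appear correspond to the lowering and raising operators of their twisted basis. The simplification comes from using that $L$ and $L^*$ are adjoint on the compact manifold itself. The inequality $L^*L\geq0$ then replaces the decomposition into irreducible representations, the description of its smooth vectors, the Hermite functions and their completeness, and the recurrence.

For Theorem \ref{KSKT} the inequality is applied just once. It excludes all the difficult forms when the torus fibres of $\KT$ are small, so there is no need to classify them, nor to use the transcendence of $\pi$. For Theorem \ref{rational} we combine it with the commutator of $L$ and $L^*$, following Dirac's treatment of the harmonic oscillator \cite[\S34]{Dir}.

Computing $\dim\ker L$ then gives $h^{0,1}$ for all values of the parameters (Theorem \ref{formula}). As a consequence, both phenomena can be seen with the almost complex structure held fixed, and multiples of $8$ occur too.

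\begin{repthm}{unbounded}
For every $J_{a,b}$, the number $h^{0,1}$ is unbounded over the compatible almost K\"ahler metrics. It takes every odd positive value for $J_{a,2\pi}$ and every even positive value for $J_{a,4\pi}$.
\end{repthm}

Whether $h^{0,1}$ is bounded for a fixed almost complex $4$-manifold is left open in Zhang's survey \cite[Section 2.6]{Z}. We know of no earlier statement of Theorem \ref{unbounded}, although it could also be extracted from the calculations in \cite{HZ,HZ2}.

Apart from ordinary Fourier series, we quote only the transcendence of $\pi$ and the two squares theorem. They enter in Theorem \ref{rational}, as they do in \cite{HZ}. The general ODE criterion of \cite{HZ} and its computation of $h^{1,1}$ are neither used nor reproved.

\section{The Kodaira-Thurston Manifold}\label{sec:KT}

The manifold $\KT$ is the quotient of $\RR^4$ by the maps
$$(t,x,y,z)\mapsto(t+t_0,\ x+x_0,\ y+y_0,\ z+z_0+x_0y),\qquad t_0,x_0,y_0,z_0\in\ZZ.$$
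Fix $a,b\in\RR$ with $b=8\pi d\neq0$. The vector fields
$$T=\partial_t,\qquad X=\partial_x,\qquad Y=\partial_y+\Big(x-\frac ab\Big)\partial_z,\qquad Z=\partial_z$$
descend to a frame on $\KT$. We have $[X,Y]=Z$, while $T$ and $Z$ commute with the whole frame. All four fields preserve the measure $\dd t\,\dd x\,\dd y\,\dd z$, so they are skew-symmetric for the $L^2$ inner product on smooth complex valued functions.

The structure $J=J_{a,b}$ of \cite{HZ} is given by $JT=X$ and $JZ=bY$. A frame of $(1,0)$-vectors and its dual coframe are
\begin{align*}
V_1&=\tfrac12(T-iX),& V_2&=\tfrac12\big(Y+\tfrac ibZ\big),\\
\phi_1&=\dd t+i\,\dd x,& \phi_2&=(1-ia)\,\dd y-ib(\dd z-x\,\dd y).
\end{align*}
Thus $\dd\bar\phi_1=0$ and
$$\dd\bar\phi_2=-ib\,\dd x\wedge\dd y=\tfrac b4(\bar\phi_1-\phi_1)\wedge(\phi_2+\bar\phi_2).$$
The $(2,0)$-part is non-zero, so $J$ is not integrable. The $(0,2)$-part is $\bar\partial\bar\phi_2=2\pi d\,\bar\phi_1\wedge\bar\phi_2$.

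For real $r\neq0$ we use the metric with fundamental form
$$\omega_r=\tfrac i2\big(\phi_1\wedge\bar\phi_1+r^{-2}\phi_2\wedge\bar\phi_2\big)=\dd t\wedge\dd x+br^{-2}\,\dd z\wedge\dd y.$$
This form is closed, so the metric is almost K\"ahler. Up to a constant factor, which does not affect harmonic forms, $\omega_1$ is the \emph{standard metric} of \cite{HZ} and $\omega_r$ is the metric with parameter $\rho=r^{-2}$ in \cite{HZ2}. Although $\omega_{-r}=\omega_r$, allowing both signs will save us a case distinction.

\subsection{The equations for harmonic $(0,1)$-forms}

The map $s\mapsto *\bar s$ exchanges the conditions $\bar\partial s=0$ and $\partial*s=0$. Hence $h^{2,1}=h^{0,1}$, and we need only consider $(0,1)$-forms. Define
$$L=d+\frac{iX+rY}{2\pi},\qquad L^*=d+\frac{iX-rY}{2\pi},$$
where $d$ acts as multiplication by the constant $b/8\pi$. Since $X$ and $Y$ are skew-symmetric and $[X,Y]=Z$, we have
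\begin{equation}\label{adj}
\langle Lu,v\rangle=\langle u,L^*v\rangle,\qquad LL^*-L^*L=-\frac{ir}{2\pi^2}Z.
\end{equation}

\begin{prop}\label{system}
For $u,v\in C^\infty(\KT)$, the form $s=(v+u)\bar\phi_1+r^{-1}(v-u)\bar\phi_2$ is harmonic for $\omega_r$ if and only if
\begin{equation}\label{sys}
Lu=\Big(d+\frac{T}{2\pi}+\frac{irZ}{2\pi b}\Big)v,\qquad
L^*v=\Big(d+\frac{T}{2\pi}-\frac{irZ}{2\pi b}\Big)u.
\end{equation}
\end{prop}

\begin{proof}
Put $f=v+u$ and $g=v-u$. The forms $\bar\phi_1$ and $r^{-1}\bar\phi_2$ are orthogonal and of equal constant length. For a function $\psi$, the coefficients of $\bar\partial\psi$ in this basis are $\bar V_1\psi$ and $r\bar V_2\psi$. So $\bar\partial^*s$ is a non-zero constant times $V_1f+rV_2g$. Also
$$r\,\bar\partial s=(\bar V_1g+2\pi d\,g-r\bar V_2f)\,\bar\phi_1\wedge\bar\phi_2.$$
Therefore $s$ is harmonic if and only if
\begin{align*}
(T-iX)f+r\big(Y+\tfrac ibZ\big)g&=0,\\
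(T+iX+4\pi d)g-r\big(Y-\tfrac ibZ\big)f&=0.
\end{align*}
The sum and difference of these equations, divided by $4\pi$, are \eqref{sys}.
\end{proof}

\section{Fourier Series on the Kodaira-Thurston Manifold}

In this section we solve \eqref{sys}. It is convenient to set
$$\tau=\frac{8\pi d^2}{|r|}>0.$$

\subsection{Bounding the frequencies using integration by parts}

Translations in $t$ and $z$ define an action of a $2$-torus on $\KT$. Expanding in these two variables, we write any smooth function as the sum of its components in the spaces
$$E_{k,n}=\{w\in C^\infty(\KT):Tw=2\pi ikw,\ Zw=2\pi inw\},\qquad k,n\in\ZZ.$$
The action preserves $T,X,Y,Z$, so the components of a solution of \eqref{sys} are again solutions. Let $\HH_{k,n}$ be the space of harmonic forms whose coefficients in the basis $\bar\phi_1,\bar\phi_2$ lie in $E_{k,n}$. For $u,v\in E_{k,n}$, the system \eqref{sys} reads
\begin{equation}\label{mode}
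Lu=\Big(d+ik-\frac{rn}b\Big)v,\qquad L^*v=\Big(d+ik+\frac{rn}b\Big)u.
\end{equation}

\begin{prop}\label{bound}
We have $\HH^{0,1}=\bigoplus_{|n|\leq\tau}\HH_{0,n}$.
\end{prop}

\begin{proof}
By \eqref{mode}, $L^*Lu=\lambda u$ and $LL^*v=\lambda v$, where
$$\lambda=(d+ik)^2-\Big(\frac{rn}b\Big)^2=(d+ik)^2-\frac{d^2n^2}{\tau^2}.$$
Integrating by parts,
$$\|Lu\|^2+\|L^*v\|^2=\lambda\big(\|u\|^2+\|v\|^2\big).$$
For a non-zero solution, $\lambda$ is therefore real and non-negative. As $d\neq0$, this forces $k=0$ and then $|n|\leq\tau$.
\end{proof}

\subsection{Solving the $n\neq0$ case with a commutator}\label{sec:ladder}

This subsection is not needed for Theorem \ref{KSKT}. We begin with the classical ladder argument, in a form that involves only linear algebra.

\begin{lem}\label{ladder}
Let $L,L^*$ be mutually adjoint endomorphisms of an inner product space, with $LL^*-L^*L=c$ for a constant $c>0$. For real $\lambda$, the space $\ker(LL^*-\lambda)$ is isomorphic to $\ker L$ if $\lambda/c$ is a positive integer, and is zero otherwise.
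\end{lem}

\begin{proof}
Put $K_\mu=\ker(L^*L-\mu)$, so that $\ker(LL^*-\mu)=K_{\mu-c}$. From $\langle L^*Lw,w\rangle=\|Lw\|^2$ we get $K_0=\ker L$, and $K_\mu=0$ for $\mu<0$. For $\mu>0$, the map $L:K_\mu\to K_{\mu-c}$ is an isomorphism with inverse $\mu^{-1}L^*$. Starting from $K_{\lambda-c}$, apply these isomorphisms as long as the index is positive. The final index is $0$ if $\lambda/c$ is a positive integer, and negative otherwise.
\end{proof}

\begin{prop}\label{nonzero}
Let $n\neq0$. Then $\HH_{0,n}=0$ unless
\begin{equation}\label{quad}
\tau^2-8j|n|\tau-n^2=0\quad\text{for some integer }j\geq1.
\end{equation}
If \eqref{quad} holds, then $\dim\HH_{0,n}=|n|$.
\end{prop}

\begin{proof}
The space $\HH_{0,n}$ does not depend on the sign of $r$, so we may assume $rn>0$. Then $d+rn/b\neq0$, because $b$ and $d$ have the same sign. The second equation of \eqref{mode} thus expresses $u$ in terms of $v$, and the first becomes $LL^*v=\lambda v$ with $\lambda=d^2(1-n^2/\tau^2)$. By \eqref{adj}, Lemma \ref{ladder} applies on $E_{0,n}$ with
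$$c=\frac{rn}\pi=\frac{8d^2|n|}\tau.$$
The equation $\lambda=jc$ is \eqref{quad}, which proves the first assertion.

For the second, we show that the kernel of $L$ on $E_{0,n}$ has dimension $|n|$. This is the usual count of theta functions (compare \cite[Chapter I]{Mum}). Expand $w\in E_{0,n}$ as
$$w=\sum_{m\in\ZZ}w_m(x)e^{2\pi i(my+nz)}.$$
The equation $Lw=0$ says that $w_m'=2\pi\big(id-rn(x+\frac mn-\frac ab)\big)w_m$. So there are constants $C_m$ with
$$w_m(x)=C_m\,\gamma\Big(x+\frac mn\Big),\qquad \gamma(x)=\exp\Big(2\pi ixd-\pi rn\Big(x-\frac ab\Big)^2\Big).$$
Invariance of $w$ under $(x,y,z)\mapsto(x+1,y,z+y)$ means that $w_{m+n}(x)=w_m(x+1)$, that is, $C_{m+n}=C_m$. Conversely, for any such sequence the series and all its derivatives converge locally uniformly, since $rn>0$. These sequences form a space of dimension $|n|$.
\end{proof}

\subsection{Solving the $n=0$ case on a torus}

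Let $N(d,r)$ be the number of $(l,m)\in\ZZ^2$ with
\begin{equation}\label{ellipse}
(l-d)^2+r^2m^2=d^2.
\end{equation}

\begin{prop}\label{zero}
We have $\dim\HH_{0,0}=N(d,r)$.
\end{prop}

\begin{proof}
For $k=n=0$, the system \eqref{mode} is equivalent to $v=Lu/d$ and $L^*Lu=d^2u$. The elements of $E_{0,0}$ are the smooth functions of $(x,y)\in\RR^2/\ZZ^2$. The operator $L$ multiplies $e^{2\pi i(lx+my)}$ by $d-l+irm$, and $L^*$ multiplies it by the conjugate. So the solutions $u$ are the linear combinations of those exponentials for which \eqref{ellipse} holds.
\end{proof}

\section{Counting the harmonic forms}

Adding up the contributions gives $h^{0,1}$ for all parameters. The case $r=1$ of the next theorem includes \cite[Proposition 4.3]{HZ}. For general $r$, the conditions \eqref{quad} and \eqref{ellipse} were first obtained in \cite{HZ2}.

\begin{thm}\label{formula}
Equip $\KT$ with $J_{a,b}$ and $\omega_r$. If
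$$\tau=n\big(4j+\sqrt{16j^2+1}\big)$$
for some positive integers $n$ and $j$, then $h^{0,1}=N(d,r)+2n$. Otherwise $h^{0,1}=N(d,r)$.
\end{thm}

\begin{proof}
The displayed number is the positive root of \eqref{quad}. It is irrational, since $16j^2+1$ lies strictly between $(4j)^2$ and $(4j+1)^2$. So whenever \eqref{quad} holds, it gives the minimal polynomial of $\tau$ over $\mathbb Q$, whose constant term determines $|n|$. Hence at most one pair $\pm n$ of non-zero frequencies contributes. Now apply Propositions \ref{bound}, \ref{nonzero} and \ref{zero}.
\end{proof}

\begin{thm}\label{rational}
Let $d=p/q$ be rational, in lowest terms with $q>0$. For the standard metric, $h^{0,1}$ is the number of $(l,m)\in\ZZ^2$ on the circle $(l-d)^2+m^2=d^2$. For $q=1,2,3,4,5$ this number is $4B,2B,B,B,B$ respectively. Here $B=\prod(\beta_\ell+1)$, the product is over primes $\ell\equiv1\pmod 4$, and $\beta_\ell$ is the exponent of $\ell$ in $p^2$.
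\end{thm}

\begin{proof}
Since $\pi$ is transcendental \cite[Chapter XI]{HW}, the number $\tau=8\pi d^2$ does not satisfy \eqref{quad}. Thus $h^{0,1}=N(d,1)$.

To evaluate this we use the congruences of \cite{HZ}, treating the five cases together. The map $(l,m)\mapsto p-ql+iqm$ identifies the points to be counted with the Gaussian integers of norm $p^2$ that are congruent to $p$ modulo $q$. By the two squares theorem \cite[Chapter XVI]{HW}, there are exactly $4B$ Gaussian integers of norm $p^2$. They form $B$ classes of associates.

We claim that each class has a member congruent to $p$ modulo $q$. This is clear for $q=1$. Otherwise let $\xi+i\eta$ belong to the class, and reduce $\xi^2+\eta^2=p^2$ modulo $8$ if $q=2,4$, and modulo $q$ if $q=3,5$. For each of the moduli $8,3,5$, a sum of two non-zero squares is never the square of a unit. Hence $q$ divides $\xi$ or $\eta$, and after passing to an associate we have $q\mid\eta$. Then $\xi^2\equiv p^2\pmod q$, which for $q\leq5$ gives $\xi\equiv\pm p$. Changing sign if necessary proves the claim.

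As $p$ is invertible modulo $q$, the number of such members in each class is the number of units $\pm1,\pm i$ congruent to $1$ modulo $q$. This is $4$ for $q=1$, $2$ for $q=2$, and $1$ for $q\geq3$.
\end{proof}

\begin{cor}\label{values}
Every positive integer not divisible by $8$ occurs as $h^{0,1}=h^{2,1}$ for some $J_{a,b}$ with its standard metric.
\end{cor}

\begin{proof}
Write the integer as $4K$, $2K$ or $K$ with $K$ odd. As in \cite{HZ}, use Schinzel's circles: take $d=5^{(K-1)/2}/q$ with $q=1,2,3$ respectively. Then $B=K$ in Theorem \ref{rational}.
\end{proof}

\section{The Kodaira-Spencer problem}

We now fix $J_{a,b}$ and vary $r$. Propositions \ref{bound} and \ref{zero} alone suffice to answer Question \ref{KS}.

\begin{thm}\label{KSKT}
The structure $J_{a,8\pi}$ on $\KT$ has two almost K\"ahler metrics with different values of $h^{0,1}$.
\end{thm}

\begin{proof}
Here $d=1$. For $r=1$, the points $(0,0)$, $(2,0)$ and $(1,\pm1)$ satisfy \eqref{ellipse}, so $h^{0,1}\geq4$ by Proposition \ref{zero}. For $r>8\pi$ we have $\tau<1$, so $\HH^{0,1}=\HH_{0,0}$ by Proposition \ref{bound}. Only $(0,0)$ and $(2,0)$ now satisfy \eqref{ellipse}, and $h^{0,1}=2$.
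\end{proof}

A bound like that of Proposition \ref{bound} was derived for the standard metric in \cite[Proposition 6.4]{HZ} from the almost K\"ahler identities, but was not applied there to Question \ref{KS}. The principle that shrinking a fibre removes the non-zero frequencies along it is familiar for Dirac operators; see Ammann and B\"ar \cite{AB}.

If we enlarge the fibres instead, Theorem \ref{formula} produces as many harmonic forms as we wish.

\begin{thm}\label{unbounded}
For every $J_{a,b}$, the number $h^{0,1}$ is unbounded over the compatible almost K\"ahler metrics. It takes every odd positive value for $J_{a,2\pi}$ and every even positive value for $J_{a,4\pi}$.
\end{thm}

\begin{proof}
Given $n\geq1$, choose $r$ so that $\tau=n(4+\sqrt{17})$. Then $h^{0,1}=N(d,r)+2n\geq2n$. If instead $\tau<1$, then $h^{0,1}=N(d,r)$. For $d=\frac14$ and $d=\frac12$, equation \eqref{ellipse} forces $0\leq l\leq2d$ and then $m=0$. So $N(\frac14,r)=1$ and $N(\frac12,r)=2$ for every $r$, which gives the remaining assertions.
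\end{proof}

\end{document}
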